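\documentclass[preprint,eqsecnum,aps,prd,amsmath,amssymb]{revtex4-2}
\begin{document}
\title{The Full Range of Predictions for {\boldmath $B$} Mixing \\
From Any Number of Iso-singlet Down Quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find in closed form the range of the one-loop $B_d$ and $B_s$ mixing
amplitudes in models with any number of iso-singlet down quarks. For
given $Z$ couplings and a given interval of heavy masses, the convex hull
of the range is that of a quadratic image of an ellipse. Its extreme
points need only two singlets, one at each end of the interval. This is
proved whenever $|U_{qb}|^2\le(1-U_{qq})(1-U_{bb})/2$, and holds otherwise
up to a small explicit remainder. With no flavor changing $Z$ couplings,
we find the exact joint range of the $B_d$ and $B_s$ amplitudes. We also
give a sharp bound valid for all masses. For mixings at the level of the
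present $Z$ pole precision and masses between 1.5 and 10 TeV, the $B_s$
mixing phase can shift by 0.1 with no flavor changing $Z$ coupling, where
one singlet gives no shift. Bounding such models therefore requires the
flavor conserving $Z$ couplings as well as rare decays.
\end{abstract}
\maketitle

\section{Introduction}

The models considered here add $N$ vector-like iso-singlet down quarks to
the standard model (SM). In E$_6$ there are three. Their mixing with $d$,
$s$ and $b$ gives the $Z$ flavor changing neutral current (FCNC) couplings
$U_{qb}$, which bring new phases into $B_q-\bar B_q$ mixing \cite{nirsil}.
Silverman \cite{sil98} mapped the full range of predictions for one singlet
by a numerical fit, and found that the $B_s$ asymmetry $A_{B_s}$ could reach
0.5 to 0.6 in magnitude at 90\% CL.

Both the data and the calculation have since improved. The amplitude has a
term linear in $U_{qb}$ \cite{bb}, and a box containing the heavy quarks
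which dominates at large mass \cite{ilw,bbcj}. Rare decays limit $U_{qb}$
severely, and the one-singlet model has been reanalyzed many times
\cite{alok,moro,vk,belf,miro,ahmady}. With one singlet, every new term in
the mixing vanishes with $U_{qb}$, and Bobeth {\it et al.} \cite{bbcj}
showed that mixing and rare decays together determine the heavy mass.
Several singlets are known to loosen the relations among the couplings
\cite{roadmap,alber}. Such models have been studied through examples and
numerical scans \cite{botella}, recently with up to five singlets
\cite{alber}. We know of no determination of their full range.

Here we determine that range analytically, for all $N$ at once. The loop
amplitude we start from is known. The new results are:
\begin{itemize}
\item the reduction of any number of singlets to two, Eq.~(\ref{main}),
which gives the extreme mixing phases and the largest $x_s$;
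\item the exact joint $(B_d,B_s)$ range without FCNC, Eq.~(\ref{joint});
\item a bound for arbitrary masses, Eq.~(\ref{yuk}), and the replacement
for the one-singlet mass determination, Eq.~(\ref{mass}).
\end{itemize}
These are exact statements about the leading order amplitude,
Eq.~(\ref{Delta}). The numbers we give are evaluations of these formulas,
and not the result of a global fit.

\section{Mixing Model With Any Number of Iso-singlet Down Quarks}

We take the singlets $D_a$, $a=1,\dots,N$, to have diagonal masses $M_a$
and Yukawa couplings $-h_{ia}\bar q_{Li}HD_{Ra}+{\rm h.c.}$, with
$i=d,s,b$. With $v=246$ GeV, the mixing angles and the left handed $Z$
couplings $U$ are, to leading order,
\begin{equation}
\Theta_{ia}=\frac{v\,h_{ia}}{\sqrt2M_a},\qquad
U=V^\dagger V=1-X,\qquad X=\Theta\Theta^\dagger ,
\end{equation}
where $V$ is the $3\times3$ CKM matrix. We write $\mu_a=M_a^2$ and define,
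for $t>0$,
\begin{equation}
g_\mu(t)=\frac{\mu}{\mu+t},\qquad
G_{ij}(t)=\sum_a\Theta_{ia}\Theta_{ja}^*\,g_{\mu_a}(t).
\end{equation}
With $\lambda_t=V_{tq}^*V_{tb}$, the $B_q$ mixing amplitude is
\begin{equation}
M_{12}^q\propto S\lambda_t^2-8Y\lambda_tU_{qb}+4\kappa U_{qb}^2
+\frac1{4m_W^2}\int_0^\infty G_{qb}(t)^2\,dt .
\label{M12}
\end{equation}
Here $\kappa=\pi^2v^2/m_W^2=92.6$, and $S=2.31$ and $Y=0.944$ are the
Inami-Lim functions \cite{inami} at $m_t(m_t)=163$ GeV. The first three
terms are those of Ref.~\cite{bb} (see also Eqs.~(21) and (22) of
Ref.~\cite{alok}). They involve the singlets only through $U_{qb}$.

The last term is the heavy box \cite{ilw,bbcj}, with its final momentum
integral left undone. The box has two singlet lines and two neutral Higgs
lines. At Euclidean loop momentum $k^2=t$, each singlet line gives
$\sum_ah_{qa}h_{ba}^*/(t+\mu_a)=2G_{qb}/v^2$. The fermion numerators, the
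scalar propagators and the measure give $t\cdot t^{-2}\cdot t\,dt=dt$. The
SM box with top quarks and charged Goldstone bosons has the same form, so
the limit $S\to m_t^2/4m_W^2$ fixes the sign and normalization. The usual
loop function is
\begin{equation}
F(\mu,\mu')=\int_0^\infty g_\mu g_{\mu'}\,dt
=\frac{\mu\mu'}{\mu-\mu'}\ln\frac{\mu}{\mu'},\qquad F(\mu,\mu)=\mu .
\end{equation}

Tree level decays measure $\lambda_q=-V_{uq}^*V_{ub}-V_{cq}^*V_{cb}$, and
the unitarity quadrangle gives $\lambda_t=\lambda_q-X_{qb}$. We use the
scaled variables
\begin{equation}
z_a=\frac{\kappa\,\Theta_{qa}\Theta_{ba}^*}{Y\lambda_q},\qquad
z=\frac{\kappa X_{qb}}{Y\lambda_q},\qquad
L=\frac{\kappa\sqrt{X_{qq}X_{bb}}}{Y|\lambda_q|},
\end{equation}
adding a label $d$ or $s$ when needed. By the Schwarz inequality,
\begin{equation}
\sum_az_a=z,\qquad \sum_a|z_a|\le L .
\label{cons}
\end{equation}
The $B_q\to\mu^+\mu^-$ amplitude is proportional to
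$Y\lambda_t-\kappa U_{qb}\simeq Y\lambda_q(1+z)$. Thus rare decays measure
$z$, while the diagonal $Z$ couplings measure $L$.

We divide Eq.~(\ref{M12}) by its SM value $S\lambda_q^2$, and drop
$8Y-S=5.2$ against $4\kappa=370$ in the $X_{qb}^2$ term. This gives
\begin{equation}
\Delta_q=1+\zeta\left[z^2+2c_0z+\frac{Q}{(4\pi v)^2}\right],\qquad
Q=\int_0^\infty\Big(\sum_az_ag_{\mu_a}\Big)^2dt ,
\label{Delta}
\end{equation}
with $\zeta=4Y^2/\kappa S=0.0167$, $c_0=1-S/4Y=0.39$ and $4\pi v=3.09$ TeV.
We have neglected relative corrections of order $X$, and of order
$m_H^2/M_a^2$ up to logarithms. We have also omitted higher loops, including
QCD running above $m_t$, which lowers the heavy box by about 10\%.

The observables are $x_q=x_q^{\rm SM}|\Delta_q|$ and the mixing phases
$\phi_q=\phi_q^{\rm SM}+\arg\Delta_q$. Up to a sign convention
$A_{B_s}=\sin\phi_s$, if penguins and $Z$ exchange in the decay are
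neglected as in Ref.~\cite{sil98}.

\section{Range of the Mixing Amplitude at Fixed {\boldmath $Z$} Couplings}

We fix $X$ and let the masses lie anywhere in an interval
$M_-\le M_a\le M_+$, with $\mu_\pm=M_\pm^2$ and $0<\mu_-<\mu_+$. Only $Q$
is then free in Eq.~(\ref{Delta}). Define
\begin{equation}
\begin{gathered}
C_1=F(\mu_+,\mu_-)-\mu_-,\qquad C_2=\mu_++\mu_--2F(\mu_+,\mu_-),\\
r_0=\frac{\mu_-}{\mu_+-\mu_-},\qquad r_1=\frac{C_1}{C_2}-r_0 .
\end{gathered}
\end{equation}
Suppose one singlet at $M_+$ has $z_a=w$ and one at $M_-$ has $z_a=z-w$.
Then $Q$ equals
\begin{equation}
Q_2(w)=\mu_-z^2+2C_1zw+C_2w^2,\qquad
w\in E=\{w:\ |w|+|z-w|\le L\}.
\label{Q2}
\end{equation}
The set $E$ is a filled ellipse with foci $0$ and $z$. We write
$(u)_+=\max(u,0)$.

Our main result is the following. {\it For any $X$, every value $Q_2(w)$
with $w\in E$ occurs in a model with three singlets, only two of which mix
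with $q$ and $b$. Conversely, for any $N$, any masses in the interval, and
any angle $\varphi$,}
\begin{equation}
{\rm Re}\,(e^{-i\varphi}Q)\le
\max_{w\in E}{\rm Re}\,\big(e^{-i\varphi}Q_2(w)\big)+\delta ,
\label{main}
\end{equation}
{\it where $\delta=0$ if $|z|^2\le L^2/2$, and
$\delta=C_2(r_1-r_0)_+^2|z|^2$ otherwise.}

When $\delta=0$, the range of $Q$ over all $N$ therefore has the same convex
hull as $Q_2(E)$. The extreme values of $\arg\Delta_q$ are then two-singlet
values, provided the hull excludes $\Delta_q=0$. The remainder is negligible
in practice. For $M_-=1.5$ TeV and $M_+=3$, 5 and 10 TeV, it contributes at
most $0$, $5\times10^{-5}|z|^2$ and $1.4\times10^{-4}|z|^2$ to $\Delta_q$.
The set $Q_2(E)$ need not be convex for $z\ne0$, and we do not determine how
much of the rest of its hull is filled by larger $N$.

\subsection{Models reaching the bound}

For $L=0$ there is nothing to show. Otherwise, given $w\in E$, put
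$(z_1,z_2)=(z-w,w)$ and choose angles $A$ and $A'$ with
$\cos(A\mp A')=(|z_1|\pm|z_2|)/L$. With $\chi_a=\arg(\lambda_qz_a)$, the rows
\begin{equation}
\Theta_q=\sqrt{X_{qq}}\,(e^{i\chi_1}\cos A,\ e^{i\chi_2}\sin A,\ 0),\qquad
\Theta_b=\sqrt{X_{bb}}\,(\cos A',\ \sin A',\ 0)
\end{equation}
give these $z_a$ and the required $X_{qq}$, $X_{bb}$ and $X_{qb}$. The $q$
and $b$ rows of $X^{1/2}$ have the same inner products, so a unitary matrix
$R$ takes them to $\Theta_q$ and $\Theta_b$. Then $\Theta=X^{1/2}R$
reproduces all of $X$.

\subsection{The amplitude as an average over a path}

We now prove Eq.~(\ref{main}). Let $g_\pm=g_{\mu_\pm}$ and $p=g_+-g_->0$, so
that $\int g_-p\,dt=C_1$ and $\int p^2dt=C_2$. We denote by
$\langle\cdot\rangle$ the average over $t$ with weight $p^2/C_2$. The
functions
\begin{equation}
r(t)=\frac{g_-}{p}=r_0\Big(1+\frac{\mu_+}{t}\Big),\qquad
k_a(t)=\frac{g_{\mu_a}-g_-}{p}
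=\frac{(\mu_a-\mu_-)(\mu_++t)}{(\mu_+-\mu_-)(\mu_a+t)}
\end{equation}
are nonincreasing in $t$. They obey $r>r_0$, $\langle r\rangle=r_0+r_1$ and
$0\le k_a\le1$. With $w(t)=\sum_az_ak_a(t)$ we have
\begin{equation}
Q=C_2\big\langle\,(w(t)+r(t)z)^2\,\big\rangle ,
\label{avg}
\end{equation}
and $Q_2(w)$ is the same expression with $w$ constant. For $t\le t'$, the
numbers $1-k_a(t)$, $k_a(t)-k_a(t')$ and $k_a(t')$ are nonnegative and sum
to one. Hence Eq.~(\ref{cons}) gives
\begin{equation}
|z-w(t)|+|w(t)-w(t')|+|w(t')|\le L\qquad(t\le t').
\label{path}
\end{equation}
In particular $w(t)\in E$. For $z=0$ this already proves Eq.~(\ref{main}).
For $z\neq0$ we must show that nothing is gained by letting $w$ vary along
with $r$.

Multiplying all $z_a$ by $e^{-i\varphi/2}$ sets $\varphi=0$. The maps
$z_a\to-z_a$ and $z_a\to z_a^*$ preserve both sides of Eq.~(\ref{main}), so
we may take $z=x+iy$ with $x,y\ge0$. For $w=\alpha+i\beta$ let
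\begin{equation}
f_r(w)=(\alpha+rx)^2-(\beta+ry)^2,\qquad
\tilde f_r(w)=(\alpha+rx)^2-(\beta+ry)_+^2 .
\end{equation}
Then ${\rm Re}\,Q=C_2\langle f_r(w(t))\rangle$ and $f_r\le\tilde f_r$. For
$\alpha\ge0$, $\tilde f_r$ is increasing in $\alpha$ and nonincreasing in
$\beta$.

We next fold the path into the sector
\begin{equation}
\Sigma=\{\alpha\ge0,\ y\alpha\ge x\beta\}.
\end{equation}
First replace $\alpha$ by $|\alpha|$, which cannot lower $f_r$. Then reflect
the points with $y\alpha<x\beta$ in the line through $0$ and $z$. With
$\theta=\arg z$, this changes the argument of $w+rz$ from $\theta+\psi$ to
$\theta-\psi$, where $0\le\psi\le\pi/2-\theta$. It raises $f_r$ by
$2|w+rz|^2\sin2\theta\sin2\psi\ge0$, and it keeps $\alpha\ge0$. Both folds
fix $0$ and $z$ and increase no distance, so Eq.~(\ref{path}) still holds.

\subsection{Replacing the path by a point}

Let $E_+=E\cap\{\alpha\ge0\}$. We claim that a single point $w_*\in E_+$
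satisfies
\begin{equation}
\tilde f_{r(t)}(w_*)\ge\tilde f_{r(t)}(w(t))\quad\text{for all }t .
\label{dom}
\end{equation}
Since $E_+$ is compact, it suffices to show this for finitely many values
$t_1<\dots<t_n$. Write $w(t_l)=\alpha_l+i\beta_l$, and put
\begin{equation}
\omega_l=\max_{k\ge l}\alpha_k+i\min_{j\le l}\beta_j .
\end{equation}
Then $\omega_l\in\Sigma$ and $\tilde f_r(\omega_l)\ge\tilde f_r(w(t_l))$.
Both coordinates of $\omega_l$ are nonincreasing in $l$. The claim follows
in three steps.

{\it Step 1.} Let $\omega=\alpha+i\beta$ and $\omega'=\alpha'+i\beta'$ lie in
$\Sigma$, with $\alpha\ge\alpha'$ and $\beta\ge\beta'$. We show that if
$\tilde f_r(\omega')>\tilde f_r(\omega)$ for some $r>0$, the same holds for
all larger $r$. (This is a single crossing property, as used in
Ref.~\cite{ms}.) With $\bar\alpha=(\alpha+\alpha')/2$,
\begin{equation}
\tfrac12\big[\tilde f_r(\omega')-\tilde f_r(\omega)\big]
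=I(r)-(\alpha-\alpha')(\bar\alpha+rx),\qquad
I(r)=\int_{\beta'}^{\beta}(u+ry)_+\,du .
\end{equation}
The function $I$ is nondecreasing, which settles the case $\alpha=\alpha'$.
Otherwise $\bar\alpha>0$, and it is enough that $I/(\bar\alpha+rx)$ be
nondecreasing where $I>0$. Put $\beta''=\max(\beta',-ry)$ and
$\bar\beta=(\beta+\beta'')/2$. Then $I=(\beta-\beta'')(\bar\beta+ry)$ and
$dI/dr=(\beta-\beta'')y$. The derivative of the ratio thus has the sign of
$y\bar\alpha-x\bar\beta$. This is nonnegative, because $\omega$ and
$\alpha'+i\beta''$ both lie in $\Sigma$.

{\it Step 2.} There is an $m$ with
$\tilde f_{r(t_l)}(\omega_m)\ge\tilde f_{r(t_l)}(\omega_l)$ for every $l$.
To see this, suppose that some $m<l$ works for all indices below $l$. If it
also works for $l$, keep it. If not, $\omega_l$ gives a larger value than
$\omega_m$ at $r(t_l)$. By Step 1 it also does so at the larger values
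$r(t_1),\dots,r(t_{l-1})$, and we replace $m$ by $l$.

{\it Step 3.} We have $\omega_m=\alpha_k+i\beta_j$ for some $j\le k$. It
remains to find $w_*\in E$ with ${\rm Re}\,w_*\ge\alpha_k$ and
${\rm Im}\,w_*\le\beta_j$. Suppose there is none, and regard complex numbers
as plane vectors. A line then separates $E$ from this quadrant. That is, for
some unit vector $\hat n=(c,-s)$ with $c,s\ge0$,
\begin{equation}
\hat n\cdot\omega_m>\max_{w\in E}\hat n\cdot w
=\tfrac12\Big(\hat n\cdot z+\sqrt{L^2-T^2}\Big),\qquad T=sx+cy\ge0 .
\end{equation}
So $P=\hat n\cdot(2\omega_m-z)$ is positive and $P^2+T^2>L^2$. Now let
$e_1=z-w(t_j)$, $e_2=w(t_j)-w(t_k)$ and $e_3=w(t_k)$. Substituting
$z=e_1+e_2+e_3$ and $\omega_m={\rm Re}\,e_3+i\,{\rm Im}(e_2+e_3)$ gives
\begin{equation}
\begin{split}
P^2+T^2={}&e_1\cdot(Ts-Pc,\ Tc+Ps)+e_2\cdot(Ts-Pc,\ Tc-Ps)\\
&+e_3\cdot(Ts+Pc,\ Tc-Ps).
\end{split}
\end{equation}
The three vectors in parentheses have squared lengths $P^2+T^2$,
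$P^2+T^2-4PTsc$ and $P^2+T^2$. By Eq.~(\ref{path}),
$\sqrt{P^2+T^2}\le|e_1|+|e_2|+|e_3|\le L$. This contradiction proves
Eq.~(\ref{dom}).

\subsection{The remainder}

We now have ${\rm Re}\,Q\le C_2\max_{E_+}\Phi$, where
$\Phi(w)=\langle\tilde f_r(w)\rangle$. Let the maximum be at $w_0$, with
${\rm Im}\,w_0=-\rho$. It lies on the right hand boundary $\alpha(\beta)$ of
$E$, and
\begin{equation}
C_2\Phi(w_0)={\rm Re}\,Q_2(w_0)+C_2\langle(\rho-ry)_+^2\rangle .
\label{excess}
\end{equation}
If $\rho\le r_0y$ the last term vanishes and we are done.

Suppose that $\rho>r_0y$. Then $E$ is not the segment $[0,z]$, so $|z|<L$.
Follow the boundary upward through $-\rho<\beta<-r_0y$. There $\alpha(\beta)$
is smooth, and it is nonnegative because $E$ is convex and contains $0$ and
$w_0$. The outward normal is along $w-\vartheta z$ with $\vartheta=|w|/L$, so
$\alpha-\vartheta x>0$ and
\begin{equation}
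\frac12\frac{d\Phi}{d\beta}
=(\alpha+\langle r\rangle x)\frac{\vartheta y-\beta}{\alpha-\vartheta x}
-\langle(\beta+ry)_+\rangle\ \ge\ \vartheta y-\beta-r_1y .
\label{slope}
\end{equation}
If $\rho>r_1y$, this is positive just above $\beta=-\rho$, and $w_0$ is not a
maximum. Hence $\rho\le r_1y$, and the last term of Eq.~(\ref{excess}) is at
most $C_2(r_1-r_0)_+^2|z|^2$.

Finally, let $|z|^2\le L^2/2$. On the boundary
$2L|w|=L^2-|z|^2+2(x\alpha+y\beta)$, so on the same arc
\begin{equation}
2(\vartheta y-\beta)\ge\Big(1-\frac{|z|^2}{L^2}\Big)(y-2\beta)
>\tfrac12(1+2r_0)\,y .
\end{equation}
If $4r_1\le1+2r_0$, Eq.~(\ref{slope}) is then positive, so $\rho>r_0y$ is
impossible and $\delta=0$. To verify this inequality, let
$J_n=\int_0^\infty t^n(t+\mu_-)^{-2}(t+\mu_+)^{-2}dt$. Then
$r_1=r_0\mu_+J_1/J_2$, and the inequality reads
$4\mu_-\mu_+J_1\le(\mu_-+\mu_+)J_2$. Integrating the derivative of
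$t^2/[(t+\mu_-)(t+\mu_+)]$ gives
\begin{equation}
(\mu_-+\mu_+)J_2=1-2\mu_-\mu_+J_1 ,
\end{equation}
so we need $\mu_-\mu_+J_1\le1/6$. This follows from
$(t+\mu_-)(t+\mu_+)\ge(t+\sqrt{\mu_-\mu_+})^2$, and completes the proof of
Eq.~(\ref{main}).

\section{Constraints on the Magnitude, and the Joint
{\boldmath $(B_d,B_s)$} Range}

The largest modulus on $E$ is $w_m=(L+|z|)/2$, reached with $w$ parallel to
$z$. Using $|w+rz|\le w_m+r|z|$ in Eq.~(\ref{avg}) gives, for all $z$ and
with no remainder,
\begin{equation}
\max|Q|=\mu_-|z|^2+2C_1|z|w_m+C_2w_m^2\ \le\ w_m^2\mu_+ .
\label{mod}
\end{equation}
The last step uses $|z|\le w_m$ and $\mu_-+2C_1+C_2=\mu_+$.

For one singlet, or degenerate ones, $Q=z^2M^2$. This is the mass
determination of Ref.~\cite{bbcj}. For general $N$ the ratio $Q/z^2$ can be
complex, and Eq.~(\ref{mod}) gives instead
\begin{equation}
\max_aM_a\ \ge\ \frac{2\sqrt{|Q|}}{L+|z|}.
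\label{mass}
\end{equation}
Equality holds for $N=1$, where $L=|z|$, and is approached for any $L>|z|$
as $M_-/M_+\to0$. The one-singlet formula can thus overestimate even the
heaviest mass, by a factor of up to $(L+|z|)/2|z|$.

The mass interval can be traded for the size of the Yukawa couplings,
$h_i^2=\sum_a|h_{ia}|^2$. {\it For any $N$ and any masses, the heavy box
contribution to $\Delta_q$ obeys}
\begin{equation}
\frac{\zeta|Q|}{(4\pi v)^2}\le
\frac{Y\,(L+|z|)\,h_qh_b}{16\pi^2S\,|\lambda_q|}.
\label{yuk}
\end{equation}
To prove this, note that
$\sum_a|z_a|\mu_a\le W\equiv\kappa v^2h_qh_b/(2Y|\lambda_q|)$ by the Schwarz
inequality. At fixed $t$, let $\chi$ be the phase of $\sum_az_ag_{\mu_a}$,
and put $u_a=({\rm Re}\,e^{-i\chi}z_a)_+$. Then $\sum_au_a\le w_m$ by
Eq.~(\ref{cons}), and $\sum_au_a\mu_a\le W$. The function $g_\mu$ is
increasing and concave in $\mu$, and vanishes at $\mu=0$. Jensen's inequality
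therefore gives
\begin{equation}
\Big|\sum_az_ag_{\mu_a}\Big|\le\sum_au_ag_{\mu_a}\le w_m\,g_{W/w_m}.
\end{equation}
Squaring and integrating gives $|Q|\le w_mW$, which is Eq.~(\ref{yuk}). The
two-singlet model with $|w|=w_m$ approaches equality as $M_-/M_+\to0$, so the
constant cannot be improved.

The two meson systems share the mixing of the $b$ quark, and cannot both be
extremal. {\it Let $X$ be diagonal with positive entries, so that there is no
tree level FCNC. Over all $N$ and all masses in the interval, the range of
$(\Delta_d,\Delta_s)$ is exactly}
\begin{equation}
\frac{|\Delta_d-1|}{L_d^2}+\frac{|\Delta_s-1|}{L_s^2}
\le\frac{\zeta\,C_2}{4(4\pi v)^2},
\label{joint}
\end{equation}
{\it with both phases free. Four singlets reach every point, with no heavy
box contribution to $K-\bar K$ mixing.}

For the proof, write $\Theta=X^{1/2}R$ with $RR^\dagger=1$. Then
\begin{equation}
G=X^{1/2}(g_-+pK)X^{1/2},\qquad K(t)=R\,{\rm diag}(k_a)\,R^\dagger ,
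\end{equation}
and $Q_q=C_2L_q^2\,e^{-2i\arg\lambda_q}\langle K_{qb}^2\rangle$. Since
$0\le K\le1$ we have $K^2\le K$, and so
\begin{equation}
|K_{db}|^2+|K_{sb}|^2\le K_{bb}-K_{bb}^2\le\tfrac14 .
\end{equation}
Averaging over $t$ gives Eq.~(\ref{joint}). Conversely, take any complex
$u_d,u_s$ with $|u_d|^2+|u_s|^2\le1/4$. Choose $k\in[0,1]$ with
$k(1-k)=|u_d|^2+|u_s|^2$, and set
\begin{equation}
K=\begin{pmatrix}k&0&u_d\\0&k&u_s\\u_d^*&u_s^*&1-k\end{pmatrix}.
\label{four}
\end{equation}
Its eigenvalues are $0$, $k$ and $1$. Hence $K=R_+R_+^\dagger$ and
$1-K=R_-R_-^\dagger$ for some $3\times2$ matrices $R_\pm$. The choice
$R=(R_-,R_+)$, with two singlets at $M_-$ and two at $M_+$, gives this $K$
for all $t$. It has $G_{ds}=0$, as claimed.

\section{Constraints on the Model at Present, and After Improved
{\boldmath $Z$} Pole Results}

We use $|\lambda_s|=0.041$, $|\lambda_d|=0.0086$ and $M_-=1.5$ TeV. The
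measured and SM branching ratios for $B_s\to\mu^+\mu^-$ are
$(3.34\pm0.27)\times10^{-9}$ and $(3.64\pm0.12)\times10^{-9}$, as collected
in Ref.~\cite{renner}. Their ratio is below 1.08 at 2-$\sigma$. The $B_s$
width difference can lower the time integrated rate by up to 12\%, so
$|1+z_s|^2\le1.23$. Since
\begin{equation}
z^2+2c_0z=(1+z)^2-2(1-c_0)(1+z)+1-2c_0 ,
\end{equation}
these terms alone give $|\arg\Delta_s|<0.044$, for any $N$ and any phase of
$U_{sb}$. In agreement with the later one-singlet fits, $Z$ exchange can no
longer give the large asymmetries of Ref.~\cite{sil98}.

The heavy box is limited by the diagonal couplings. At tree level the mixing
changes the hadronic $Z$ width by
$\delta\Gamma_{\rm had}/\Gamma_{\rm had}=-0.50\,{\rm Tr}X$. We take
${\rm Tr}X\le2\times10^{-3}$ as a reference value. It corresponds to 1.8 MeV,
close to the LEP error of 2.0 MeV \cite{lep}, and it gives $L_s\le2.39$. To
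compare with one singlet we take $|z_s|\le0.2$ as an illustration, which is a
20\% change in the $B_s\to\mu^+\mu^-$ amplitude. The $Z$ exchange terms are
then at most 0.003.

\begin{table}
\caption{The largest heavy box contribution to $|\Delta_q-1|$, for
$M_-=1.5$ TeV and ${\rm Tr}X\le2\times10^{-3}$. The rows for any $N$ follow
from Eq.~(\ref{mod}), without $K$ or $D$ mixing constraints. The last two rows
follow from Eq.~(\ref{joint}) with $X={\rm diag}(0.5,0.5,1)\times10^{-3}$.
The rows with $z=0$ scale as $({\rm Tr}X)^2$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$M_+$ (TeV)&3&5&10\\
$C_1$ (TeV$^2$)&1.91&3.70&6.48\\
$C_2$ (TeV$^2$)&2.93&15.3&84.8\\
\hline
$B_s$, one singlet, $|z_s|\le0.2$&0.0006&0.0017&0.0070\\
$B_s$, any $N$, $|z_s|\le0.2$&0.010&0.048&0.25\\
$B_s$, any $N$, $z_s=0$&0.0073&0.038&0.21\\
\hline
$B_s$, four singlets, no FCNC&0.0037&0.019&0.11\\
$B_d$, four singlets, no FCNC&0.083&0.43&2.4
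\end{tabular}
\end{ruledtabular}
\end{table}

The resulting ranges are shown in Table~\ref{tab}. For the same limits on the
FCNC and on the masses, the heavy box can be 17 to 36 times larger than with
one singlet. Most of this range remains at $z_s=0$, where the phase of the box
is free. A small $z$ does require a cancellation among the $z_a$, which we do
not attribute to a symmetry. The Yukawa couplings in the last two rows are
perturbative, with $h_b\le1.3$ and $h_d=h_s\le0.92$.

In those two rows we chose $X_{dd}=X_{ss}$, following the familiar use of
degeneracy to satisfy $K$ and $D$ mixing together \cite{blum}. The heavy box
for $D-\bar D$ mixing is that of Eq.~(\ref{M12}), with $G_{qb}$ replaced by
$(VGV^\dagger)_{uc}$. Eq.~(\ref{four}) gives $G_{dd}=G_{ss}$ for all $t$, so
the terms of Cabibbo size cancel, leaving
\begin{equation}
(VGV^\dagger)_{uc}=V_{ub}V_{cb}^*(G_{bb}-G_{ss})
+\sum_{q=d,s}\big(V_{uq}V_{cb}^*G_{qb}+V_{ub}V_{cq}^*G_{bq}\big).
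\end{equation}
Here $|G_{db}|^2+|G_{sb}|^2\le X_{ss}X_{bb}\,p^2/4$. For $M_+\le10$ TeV, the
norm $(\int|(VGV^\dagger)_{uc}|^2dt)^{1/2}$ is then at most
$1.5\times10^{-4}$ TeV, and at most $5\times10^{-5}$ TeV if only $B_s$ mixing
is shifted. For comparison, the limit $|V_{uD}V_{cD}|<2.8\times10^{-4}$ quoted
in Ref.~\cite{alber} for one singlet above 1.15 TeV allows a norm of
$3\times10^{-4}$ TeV.

The world average $\phi_s=-0.052\pm0.013$, as quoted in Ref.~\cite{lhcb}, and
the SM value $-0.037$ give $\arg\Delta_s=-0.015\pm0.013$. The four-singlet
model reaches the central value for $M_+=5$ TeV, and covers the whole
2-$\sigma$ interval for $M_+=10$ TeV. It does so with no tree level effect in
rare $K$ or $B$ decays. In $B_d$ mixing an 8\% shift is possible with all
masses at or below 3 TeV.

For arbitrary masses, Eq.~(\ref{yuk}) limits the heavy box in $B_s$ mixing to
$0.063\,(L_s+|z_s|)h_sh_b$. With the values above this is $0.16\,h_sh_b$, and
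a perfect null result in rare decays would only lower it to $0.15\,h_sh_b$.
A $Z$ factory limit of ${\rm Tr}X\le10^{-4}$ would give
$|z_s|\le L_s\le0.12$, and would lower it to $0.015\,h_sh_b$. For masses below
10 TeV, Eq.~(\ref{mod}) would then limit the heavy box to 0.0025 for every
$N$.

\section{Conclusions}

We have obtained the range of the leading order $B_q$ mixing amplitude for an
arbitrary number of iso-singlet down quarks. At fixed $Z$ couplings, its convex
hull is generated by two singlets at the ends of the mass interval. This is
exact for $|X_{qb}|^2\le X_{qq}X_{bb}/2$, and holds up to an explicit
remainder otherwise. The three singlets of E$_6$ therefore already reach the
extreme values of $A_{B_s}$ and the largest $x_s$ at given $Z$ couplings.

Without FCNC, the joint $B_d$ and $B_s$ range is exactly Eq.~(\ref{joint}).
For mixings at the present $Z$ pole precision and masses up to 10 TeV, it
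extends well beyond the experimental error on $\phi_s$. A deviation in $B$
mixing with SM rates in rare decays would thus be consistent with iso-singlet
down quarks, and would place a lower limit, Eq.~(\ref{mass}), on the heaviest
of them. That explanation could be tested by better measurements of the
flavor conserving $Z$ couplings.

\end{document}
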